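\documentclass[a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\Cri}{\mathrm{Cri}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Neg}{\mathrm{Neg}}
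\newcommand{\Pos}{\mathrm{Pos}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Counting graphs with a perfect matching or a $k$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We obtain a recursion for the number of graphs with $n$ vertices and $m$ edges that contain a $k$-factor or, more generally, have a given $k$-deficiency.
For every fixed $k$ it can be evaluated in polynomial time for labelled graphs and in time $e^{O(\sqrt n)}$ for unlabelled graphs.
The case $k=1$ enumerates graphs by their line independence number and by their line covering number, which settles the line versions of a problem of Harary and Palmer.
\end{abstract}


\section{Introduction}\label{S:Intro}

Let $G=(V,E)$ be a finite simple graph and let $f:V\to\ZZ$; we call $f(v)$ the \emph{demand} of $v$.
For $F\subseteq E$, let $d_F(v)$ be the number of edges of $F$ at $v$.
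The set $F$ is an \emph{$f$-factor} if $d_F=f$, and the \emph{deficiency} of $(G,f)$ is
\[
  \delta(G,f)=\min_{F\subseteq E}\;\sum_{v\in V}\big|d_F(v)-f(v)\big| \;.
\]
So an $f$-factor exists precisely when $\delta(G,f)=0$.

Suppose that $f$ is a constant $k\ge1$.
Deleting from $F$ an edge at a vertex with $d_F(v)>k$ does not increase the sum above.
Hence $\delta(G,k)=k|V|-2\nu_k(G)$, where $\nu_k(G)$ is the largest number of edges in a subgraph of maximum degree at most $k$.
A $1$-factor is a perfect matching, and $\nu_1(G)$ is the \emph{matching number}, or \emph{line independence number}, of $G$.
We are interested in the polynomials
\[
  L_{n,k}(y,t)=\sum_{G}y^{|E(G)|}\,t^{\delta(G,k)}
  \qquad\text{and}\qquad
  U_{n,k}(y,t)=\sum_{[G]}y^{|E(G)|}\,t^{\delta(G,k)} \;,
\]
where the first sum is over the graphs on $\{1,\ldots,n\}$ and the second is over their isomorphism classes.
\smallskip

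Counting graphs by their independence and covering numbers is one of the unsolved problems collected by Harary and Palmer in 1973~\cite[Chapter~10]{HP}.
The existence of factors is well understood, through Tutte's criterion~\cite{Tutte} and the structure theorems of Gallai~\cite{Gallai}, Edmonds~\cite{Edmonds} and Lov\'asz~\cite{Lovasz}.
It is also known at which density a random graph acquires a perfect matching~\cite{ER} or a $k$-factor~\cite{SU}.
Closer to our subject, Linusson, Shareshian and Welker~\cite{LSW} sorted the graphs of bounded matching number by their Gallai--Edmonds decompositions in order to find the homotopy type of the complex they form; this yields a signed count of these graphs.

For the exact numbers, we know of no earlier method that improves substantially on generating the graphs and testing them, even for labelled graphs with a perfect matching.
That takes time $2^{\Theta(n^2)}$.
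We prove the following.

\begin{theorem}\label{T:Main}
Let $1\le k\le n$.
Then $L_{n,k}$ can be computed in time $\binom{n+k}{k}^{O(1)}$, and $U_{n,k}$ can be computed in time $e^{O(\sqrt{kn})}$.
The implied constants are absolute.
\end{theorem}

For fixed $k$ the first bound is polynomial in $n$, so it gives a formula in the sense of Wilf~\cite{Wilf}.
The second bound is then polynomial in the number of partitions of $n$, which is the number of terms in P\'olya's formula for \emph{all} unlabelled graphs.
If $k$ grows with $n$, both bounds are still $2^{O(n)}$.
\smallskip

The method is to decompose an arbitrary graph canonically and to solve for the unknown pieces.
This is how Robinson counted blocks~\cite{Robinson}, and how the Harder--Narasimhan recursion counts semistable quiver representations~\cite{Reineke}.
Lov\'asz's decomposition has three unknown ingredients: graphs with a factor, critical graphs, and a connecting structure that satisfies a strict form of Hall's condition.
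We count the third ingredient by dropping Hall's condition and decomposing once more, in the manner of Dulmage and Mendelsohn~\cite{DM}.
This introduces a fourth unknown, so that we have two equations for four series.
They suffice, because one pair of unknowns is separated by a parity and the other by a sign.

Section~\ref{S:Counting} provides the operations on generating series that we need and bounds their cost.
Section~\ref{S:Structure} proves Lov\'asz's structure theorem in a form suited to counting; a reader who knows that theorem needs only Definition~\ref{D:Canonical} and the statement of Theorem~\ref{T:Structure}.
Section~\ref{S:Recursion} contains the second decomposition, the recursion and the proof of Theorem~\ref{T:Main}.
Section~\ref{S:Values} works out the first values and notes some consequences.


\section{Adding edges to coloured graphs}\label{S:Counting}

Fix $k$ and a finite set of \emph{sorts}.
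In a \emph{coloured graph}, each vertex has a sort and a demand in $\{0,\ldots,k\}$; this pair is its \emph{colour}.
Isomorphisms preserve colours.
For each colour $\gamma$ and each $i\ge1$ we take an indeterminate $p_{\gamma,i}$ of degree $i$.
If $\sigma$ is a colour-preserving permutation, then $p_\sigma$ is the monomial with one factor $p_{\gamma,i}$ for every cycle of $\sigma$ of colour $\gamma$ and length $i$.

A \emph{class} $\X$ is an isomorphism-closed family of coloured graphs with weights $w(G)=y^{|E(G)|}t^{e}$, where the integer $e$ depends only on the isomorphism type of $G$.
Its \emph{cycle index} is
\[
  Z_\X=\sum_{n\ge0}\frac1{n!}\sum_{\substack{G\in\X\\ V(G)=\{1,\ldots,n\}}}\;\sum_{\sigma\in\Aut(G)}w(G)\,p_\sigma \;.
\]
For a series $Z$ without a term of degree $0$, let $\Exp(Z)=\exp\big(\sum_{j\ge1}Z^{(j)}/j\big)$, where $Z^{(j)}$ results from the substitutions $y\mapsto y^j$, $t\mapsto t^j$ and $p_{\gamma,i}\mapsto p_{\gamma,ij}$.
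The weight of a disjoint union is always the product of the weights.

\begin{lemma}\label{L:CycleIndex}
Let $\X$ and $\Y$ be classes.
\begin{enumerate}[label=\upshape(\roman*)]
\item
Consider the members of $\X$ on $\{1,\ldots,n\}$ in which every vertex has colour $\gamma$.
Their total weight is $n!$ times the coefficient of $p_{\gamma,1}^n$ in $Z_\X$.
The total weight of their isomorphism classes is the sum of the coefficients in $Z_\X$ of the monomials of degree $n$ in $p_{\gamma,1},p_{\gamma,2},\ldots$
\item
If $\X$ and $\Y$ use disjoint sets of sorts, then the disjoint unions of a member of $\X$ and a member of $\Y$ have cycle index $Z_\X Z_\Y$.
\item
If the members of $\X$ are non-empty and connected, then the graphs all of whose components lie in $\X$ have cycle index $\Exp(Z_\X)$.
\item
Let $\pi$ be a map between sets of sorts, acting on graphs and on indeterminates.
If $\pi$ is injective on the members of $\X$ with any given vertex set, then $Z_{\pi\X}=\pi Z_\X$.
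\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i)--(iii) are standard properties of weighted cycle indices~\cite{BLL}.
In (iv), an automorphism $\sigma$ of $\pi G$ satisfies $\pi(\sigma G)=\pi G$ and hence $\sigma G=G$.
So $\Aut(\pi G)=\Aut(G)$.
\end{proof}

\begin{notation}\label{N:Operators}
Let $a$ and $b$ be sorts, possibly equal.
We consider three ways of adding to a coloured graph an arbitrary set of new edges, each joining a vertex of sort $a$ to a vertex of sort $b$.
\begin{center}
\begin{tabular}{lll}
\hline
\textbf{operation}\rule[10pt]{0pt}{0pt} & \textbf{each new edge adds $1$ to the demand of} & \textbf{weight per edge}\\ \hline
$O_{ab}$\rule[10pt]{0pt}{0pt} & neither end & $y$\\
$R_{ab}$ & both ends & $y$\\
$Q_{ab}$ \ ($a\ne b$) & its end of sort $b$ & $y/t$\\ \hline
\end{tabular}
\end{center}
Results in which a demand exceeds $k$ are discarded.
Demands never decrease, so in a sequence of operations it does not matter when this is done.

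The same symbols denote linear operators on series.
The image of $p_\sigma$ is a sum over all $\sigma$-invariant sets of new edges; each set contributes its weight times the monomial of $\sigma$ in the new colours.
This sum depends only on the monomial $p_\sigma$.
\end{notation}

\begin{lemma}\label{L:Operators}
Suppose that no member of $\X$ has an edge joining the sorts $a$ and $b$.
Then each of the three operators maps $Z_\X$ to the cycle index of the class of results of the corresponding operation.
\end{lemma}
\begin{proof}
A result determines the set of new edges, and hence the coloured graph $G$ to which they were added.
Its automorphisms are the automorphisms of $G$ that leave the set of new edges invariant.
\end{proof}

With $c$ colours, let $M(c,n)$ be the number of monomials of degree at most $n$, and let $M_1(c,n)$ be the number of those that involve only the indeterminates $p_{\gamma,1}$.
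Then
\begin{equation}\label{E:Monomials}
  M_1(c,n)=\binom{n+c}{c}
  \qquad\text{and}\qquad
  M(c,n)\le e^{\pi\sqrt{2cn/3}} \;.
\end{equation}
Indeed, $M(c,n)\le e^{nx}\prod_{i\ge1}(1-e^{-ix})^{-c}\le\exp\big(nx+c\pi^2/(6x)\big)$ for every $x>0$, and we take $x=\pi\sqrt{c/(6n)}$.

Evaluating $R_{ab}$ on the identity permutation, for $a\neq b$, amounts to counting bipartite graphs with given degrees.
Gebhardt~\cite[Section~2]{Gebhardt} does this by removing one vertex at a time and identifying degree sequences that agree up to order.
The next proof applies that procedure to the cycles of a permutation.

\begin{proposition}\label{P:Cost}
With $c$ colours, the image of a monomial of degree at most $n$ under $O_{ab}$, $R_{ab}$ or $Q_{ab}$ can be computed in time polynomial in $M(4c,n)$.
For a monomial in the $p_{\gamma,1}$, the time is polynomial in $M_1(4c,n)$.
\end{proposition}
\begin{proof}
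A $\sigma$-invariant set of edges is a union of orbits of $\sigma$ on pairs of vertices.
Between two cycles of lengths $i$ and $j$ there are $\gcd(i,j)$ orbits, each of size $l=\operatorname{lcm}(i,j)$.
Each has $l/i$ edges at every vertex of the first cycle and $l/j$ edges at every vertex of the second.
Inside a cycle of length $i$ there are $\lfloor(i-1)/2\rfloor$ orbits that are $2$-regular, and one more that is $1$-regular if $i$ is even.
In both situations only the number of chosen orbits of each kind matters.
So there are $O(n)$ choices, with multiplicities given by binomial coefficients.

Mark each cycle as \emph{new}, \emph{active}, \emph{met} or \emph{done}.
Start with all cycles new, and repeat the following step until all are done.
If no cycle is active, make a new cycle active and choose the orbits inside it.
If there are an active cycle and a new cycle, choose the orbits between the active cycle and one new cycle, and mark the latter as met.
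Otherwise, mark the active cycle as done and all met cycles as new.
Orbits may be chosen only if they join the sorts $a$ and $b$, and demands are updated after each choice.

Every orbit is considered exactly once, and there are $O(n^2)$ steps.
The sum over all continuations of a partial choice depends only on the multiset of the lengths, colours and marks of the cycles.
This multiset is a monomial in $4c$ colours.
After each step we therefore add up the weights of partial choices with the same multiset, which leaves at most $M(4c,n)$ terms, or $M_1(4c,n)$ terms if all cycles have length $1$.
The weights have degree $O(n^2)$ and integer coefficients at most $2^{n^2}$.
\end{proof}


\section{Factors and canonical partitions}\label{S:Structure}

In this section $G=(V,E)$ is a graph and $f:V\to\ZZ$ is arbitrary.
For $X,Y\subseteq V$ we write $f(X)=\sum_{v\in X}f(v)$, we write $d_X(v)$ for the number of neighbours of $v$ in $X$, and we write $e(X,Y)$ for the number of edges between $X$ and $Y$.
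The degree of $v$ is $d_G(v)$, and $\one_v$ is the indicator function of $\{v\}$.

\subsection{Tutte's condition}

Let $A,B\subseteq V$ be disjoint.
Put $f_B=f-d_B$, and define $b:A\cup B\to\ZZ$ by
\[
  b(v)=\begin{cases} f(v) & \text{if $v\in A$}\\ d_G(v)-f(v) & \text{if $v\in B$}\end{cases}\;.
\]
A component $K$ of $G-A-B$ is \emph{odd} if $f_B(K)$ is odd.
If $o(A,B)$ is the number of odd components, let
\[
  \eta(A,B)=o(A,B)+e(A,B)-b(A\cup B) \;.
\]

\begin{theorem}[Tutte~\cite{Tutte}]\label{T:Tutte}
The graph $G$ has an $f$-factor if and only if $\eta(A,B)\le0$ for all disjoint $A,B\subseteq V$.
\end{theorem}

The theorem is usually stated for $f\ge0$.
If $f(v)<0$, there is no factor and $\eta(\{v\},\emptyset)>0$, so it holds in general.

\begin{lemma}\label{L:Eta}
Let $A,B\subseteq V$ be disjoint.
\begin{enumerate}[label=\upshape(\roman*)]
\item One has $\eta(A,B)\equiv f(V)\pmod 2$.
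\item Let $C$ be a union of components of $G-A-B$, of which $o_C$ are odd, and let $\eta_C$ be the function $\eta$ of $(G[C],f_B)$.
Then, for disjoint $A',B'\subseteq C$,
\[
  \eta(A\cup A',B\cup B')=\eta(A,B)-o_C+\eta_C(A',B') \;.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $P=V\setminus(A\cup B)$.
Modulo $2$ we have $o(A,B)\equiv f(P)+e(B,P)$ and $b(A\cup B)\equiv f(A\cup B)+e(A,B)+e(B,P)$.

(ii) The components outside $C$ and their parities are unaffected.
Inside $C$, both sides count the same odd components.
Moreover, $b(A'\cup B')$ computed in $(G,f)$ exceeds its value in $(G[C],f_B)$ by $e(A',B)+e(A,B')$.
The number $e(A\cup A',B\cup B')$ exceeds $e(A,B)+e(A',B')$ by the same amount.
\end{proof}

\subsection{The canonical partition}

\begin{definition}\label{D:Canonical}
The pair $(G,f)$ is \emph{critical} if $G$ is non-empty and connected and has both an $(f+\one_v)$-factor and an $(f-\one_v)$-factor for every vertex $v$.
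In that case $f(V)$ is odd and $f\ge1$.

Let $A,B,D\subseteq V$ be disjoint.
The \emph{items} are the edges between $A$ and $B$ and the components of $G[D]$.
A vertex of $A\cup B$ \emph{touches} an edge if it is one of its ends, and it touches a component if it has a neighbour there.
For $X\subseteq A\cup B$, let $N(X)$ be the set of items touched by a vertex of $X$.
We define the \emph{surplus} of $X$ and the \emph{excess} by
\[
  s(X)=|N(X)|-b(X)
  \qquad\text{and}\qquad
  \eps=(\text{number of items})-b(A\cup B) \;.
\]
A partition $V=A\cup B\cup C\cup D$, with possibly empty parts, is \emph{canonical} if
\begin{enumerate}[label=(C\arabic*),leftmargin=3.5em]
\item there is no edge between $C$ and $D$,
\item $G[C]$ has an $f_B$-factor,
\item $(K,f_B)$ is critical for every component $K$ of $G[D]$, and
\item $s(X)>0$ for every non-empty $X\subseteq A\cup B$.
\end{enumerate}
\end{definition}

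The surplus is submodular, that is, $s(X)+s(Y)\ge s(X\cup Y)+s(X\cap Y)$.
Hence the sets on which $s$ attains its minimum are closed under unions, and there is a largest one.

The partition in the next theorem is due to Lov\'asz~\cite{Lovasz}; see also~\cite[Chapter~10]{LP}.
For counting, it is essential that the four conditions \emph{characterise} it, so we give a proof.
The existence part adapts a known derivation of the Gallai--Edmonds theorem~\cite{West}.

\begin{theorem}\label{T:Structure}
Every pair $(G,f)$ has exactly one canonical partition, and the excess of this partition is $\delta(G,f)$.
\end{theorem}
\begin{proof}
Let $\mu$ be the maximum of $\eta$, and choose $(A_0,B_0)$ attaining it with $|A_0\cup B_0|$ as large as possible.
Let $K$ be an odd component of $G-A_0-B_0$.
If $A',B'\subseteq K$ are disjoint and not both empty, then $\eta_K(A',B')<1$ by Lemma~\ref{L:Eta}\,(ii), and so $\eta_K(A',B')\le-1$ by Lemma~\ref{L:Eta}\,(i).
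Changing the demand of one vertex of $K$ by $\pm1$ changes each value of $\eta_K$ by at most $1$, and it makes $\eta_K(\emptyset,\emptyset)$ zero.
By Theorem~\ref{T:Tutte}, $(K,f_{B_0})$ is critical.

Let $D_0$ be the union of the odd components, and let $N_0$ and $s_0$ refer to $(A_0,B_0,D_0)$.
The excess of this triple is $\mu$.
If $X$ is removed from $A_0\cup B_0$, the odd components outside $N_0(X)$ remain odd components.
Therefore
\[
  \mu\;\ge\;\eta(A_0\setminus X,B_0\setminus X)\;\ge\;\mu-s_0(X) \;,
\]
and the minimum of $s_0$ is $s_0(\emptyset)=0$.
Let $X_0$ be the largest set with $s_0(X_0)=0$.
Put $A=A_0\setminus X_0$ and $B=B_0\setminus X_0$, let $D$ be the union of the odd components outside $N_0(X_0)$, and let $C$ consist of the remaining vertices.
Then (C1) and (C3) hold.
The items of $(A,B,D)$ are the old items outside $N_0(X_0)$.
Hence $s(X)=s_0(X_0\cup X)-s_0(X_0)$, which gives (C4), and $\eps=\mu-s_0(X_0)=\mu$.
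Finally, Lemma~\ref{L:Eta}\,(ii) gives $\eta(A\cup A',B\cup B')=\eps+\eta_C(A',B')$ for disjoint $A',B'\subseteq C$.
Thus $\eta_C\le0$, and (C2) follows from Theorem~\ref{T:Tutte}.
So a canonical partition exists.
\medskip

Now take any canonical partition.
For $F\subseteq E$ put $x=d_F-f$.
Define the \emph{load} $\ell(u)$ to be the number of edges of $F$ at $u$ if $u\in A$, and the number of edges of $E\setminus F$ at $u$ if $u\in B$.
Then $\ell-b$ equals $x$ on $A$ and $-x$ on $B$.
Each edge between $A$ and $B$ contributes exactly $1$ to the total load.
If the edges leaving a component $K$ of $G[D]$ contribute nothing, then $F$ contains all edges from $K$ to $B$ and no edge from $K$ to $A$.
In that case $x(K)\equiv f_B(K)$ is odd, by (C1) and (C3).
It follows that
\begin{equation}\label{E:LowerBound}
  \sum_{v\in V}|x(v)|\;\ge\;x(A)-x(B)+\sum_{v\in D}|x(v)|\;\ge\;\eps \;.
\end{equation}

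To attain this bound, assign some items to vertices that touch them, in such a way that all edges between $A$ and $B$ are assigned and each $u\in A\cup B$ receives at least $b(u)$ items.
Given such an assignment, form $F$ as follows.
Take an $f_B$-factor of $G[C]$, all edges inside $B$, all edges from $B$ to $C\cup D$, and the edges between $A$ and $B$ that are assigned to their end in $A$.
If a component $K$ is assigned to $u$, pick an edge $uv$ with $v\in K$.
For $u\in A$, add $uv$ and an $(f_B-\one_v)$-factor of $K$; for $u\in B$, remove $uv$ and add an $(f_B+\one_v)$-factor of $K$.
If $K$ is unassigned, add an $(f_B\pm\one_v)$-factor of $K$, where $v\in K$ and the sign are arbitrary.
Then $\ell(u)$ is the number of items assigned to $u$, and $\sum_v|x(v)|=\eps$.

By Hall's theorem, the vertices $u$ can be given disjoint sets of $r(u)\ge0$ items that they touch, provided that every set $X$ of vertices with $r>0$ touches at least $r(X)$ available items.
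By (C4), this holds for $r=\max(b,0)$, even if any one component is made unavailable.
It also holds for $r=\max(b+\one_u,0)$, for any $u\in A\cup B$.
Edges that are left over can be assigned to either end.
Hence $\delta(G,f)=\eps$.

Call a vertex $v$ \emph{high} if $x(v)>0$ for some $F$ attaining $\delta(G,f)$, and \emph{low} if $x(v)<0$ for some such $F$.
The assignments just found show that the vertices of $A\cup D$ are high and those of $B\cup D$ are low.
Equality in \eqref{E:LowerBound} shows that no vertex of $A\cup C$ is low and no vertex of $B\cup C$ is high.
So the partition is determined by $(G,f)$.
\end{proof}

\begin{example}\label{X:Critical}
Let $G=K_{2,3}$ and $f=2$.
Take for $A$ the two vertices of degree $3$ and for $B$ the three vertices of degree $2$.
The items are the six edges, and $b$ is $2$ on $A$ and $0$ on $B$.
Condition (C4) holds, so $\delta(G,2)=6-4=2$.

A graph is \emph{factor-critical} if it is connected and $G-v$ has a perfect matching for every vertex $v$.
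The pair $(G,1)$ is critical if and only if $G$ is factor-critical with more than one vertex.
Indeed, if $u$ is a neighbour of $v$, then a perfect matching of $G-u$ together with $uv$ is a $(1+\one_v)$-factor.
\end{example}


\section{Counting graphs by deficiency}\label{S:Recursion}

From now on, demands lie in $\{0,\ldots,k\}$.
We have to allow all of these values, even though Theorem~\ref{T:Main} only concerns the constant demand $k$.

\begin{definition}\label{D:Frame}
A \emph{frame} is a graph $H$ with demands $f$ and a partition $A\cup B\cup D$ of its vertices, such that there is no edge inside $A$ or inside $B$, and $(K,f_B)$ is critical for every component $K$ of $H[D]$.
We put $W=A\cup B$ and use the items, the surplus $s$ and the excess $\eps(H)$ of Definition~\ref{D:Canonical}.

A frame is \emph{positive} if $s(X)>0$ for all non-empty $X\subseteq W$.
It is \emph{negative} if $N(W)$ contains all items and $s(X)\ge s(W)$ for all $X\subseteq W$.
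\end{definition}

The empty frame is both positive and negative.

\begin{lemma}\label{L:Frames}
Let $H$ be a frame.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $H[D]$ has $r$ components, then $\eps(H)=r+f(B)-f(A)-e(B,D)$.
\item If $H$ is negative, then $\eps(H)\le0$. If $H$ is positive and not empty, then $\eps(H)\ge1$.
\item Even if arbitrary integer demands are admitted, $f\ge1$ on $D$ in every frame, $f\ge0$ on $A$ in a negative frame, and $f\ge1$ on $B$ in a positive frame.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $b(B)=e(A,B)+e(B,D)-f(B)$.

For (ii), a negative frame has $\eps(H)=s(W)\le s(\emptyset)=0$.
A non-empty positive frame has $\eps(H)\ge s(W)>0$ if $W\ne\emptyset$, and $\eps(H)=r\ge1$ otherwise.

For (iii), we have $f\ge f_B\ge1$ on $D$.
If $H$ is negative and $v\in A$, then $s(W\setminus\{v\})\ge s(W)$ gives $f(v)=b(v)\ge|N(W)|-|N(W\setminus\{v\})|\ge0$.
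If $H$ is positive and $v\in B$, then $d_H(v)\ge|N(\{v\})|>b(v)=d_H(v)-f(v)$.
\end{proof}

Let $H_1$ and $H_2$ be frames on disjoint vertex sets, with parts $A_i$, $B_i$, $D_i$.
To \emph{glue} them, we add any set $E'$ of edges between $A_2$ and $B_1\cup D_1$ and any set $E''$ of edges between $B_2$ and $A_1\cup D_1$, and we increase the demand of each vertex $v$ by $d_{E''}(v)$.
The parts of the result are $A_1\cup A_2$, $B_1\cup B_2$ and $D_1\cup D_2$.
Gluing does not change $f_B$ on $D$.
So the result is a frame, provided that no demand exceeds $k$.

\begin{proposition}\label{P:Gluing}
Every frame $H$ arises in exactly one way by gluing a negative frame $H_1$ and a positive frame $H_2$.
Moreover, $\eps(H)=\eps(H_1)+\eps(H_2)$.
\end{proposition}
\begin{proof}
Consider first any gluing.
The new items are the edges between $A_2$ and $B_1$ and those between $B_2$ and $A_1$.
Each has exactly one end in $W_1$ and increases $b$ at that end by $1$, and $b$ changes on $W_1$ in no other way.
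On $W_2$ the function $b$ is unchanged, since on $B_2$ the degree and the demand increase equally.
Hence the excess is additive.
If $W_1$ touches all items of $H_1$, we also obtain
\begin{equation}\label{E:Surplus}
  s(X)=s_1(X)\;\text{ for $X\subseteq W_1$},
  \qquad
  s(W_1\cup X)=s(W_1)+s_2(X)\;\text{ for $X\subseteq W_2$},
\end{equation}
where $s_i$ is the surplus in $H_i$.
These identities hold for arbitrary integer demands.

Suppose that $H_1$ is negative and $H_2$ is positive.
For $X\subseteq W$, submodularity and \eqref{E:Surplus} give
\[
  s(X)\;\ge\;s(X\cap W_1)+s(X\cup W_1)-s(W_1)\;\ge\;s(W_1)+s_2(X\setminus W_1) \;.
\]
So $W_1$ is the largest set minimising $s$, and $D_1$ is the union of the components in $N(W_1)$.
These two sets determine $E'$, $E''$, $H_1$ and $H_2$, which proves uniqueness.

Conversely, given $H$, define $W_1$ and $D_1$ in this way, and let $W_2=W\setminus W_1$ and $D_2=D\setminus D_1$.
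There is no edge between $D_2$ and $W_1\cup D_1$.
Hence the edges between $W_1\cup D_1$ and $W_2\cup D_2$ form sets $E'$ and $E''$ of the two permitted kinds.
Remove them and subtract $d_{E''}$ from the demands, to obtain $H_1$ and $H_2$.
By \eqref{E:Surplus} and the choice of $W_1$, the frame $H_1$ is negative and $H_2$ is positive.
Demands were lowered only on $A_1$, $D_1$ and $B_2$, where they remain non-negative by Lemma~\ref{L:Frames}\,(iii).
\end{proof}

\begin{notation}\label{N:Series}
We use the seven sorts $\sA,\sB,\sC,\sD,\sA',\sB',\sD'$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\All$ is the cycle index of all pairs $(G,f)$, with vertices of sort $\sC$ and weight $y^{|E|}t^{\delta(G,f)}$.
The cycle index of the pairs that have an $f$-factor is $\Fac$.
\item $\Cri$ is the cycle index of the critical pairs, with vertices of sort $\sD$ and weight $y^{|E|}$.
\item $\Fr$, $\Neg$ and $\Pos$ are the cycle indices of all frames, of the negative frames and of the positive frames, with sorts $\sA,\sB,\sD$ and weight $y^{|E|}t^{\eps(H)}$.
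We write $\Neg'$ for $\Neg$ in the primed sorts.
\item The map $\pi$ removes the primes, and $\rho$ changes every sort to $\sC$.
\item The edgeless graphs of sorts $\sA$ and $\sB$ with weight $t^{f(B)-f(A)}$, and those of sort $\sC$ with weight $1$, have the cycle indices
\[
  I=\Exp\Big(\sum_{j=0}^k\big(t^{-j}p_{(\sA,j),1}+t^{j}p_{(\sB,j),1}\big)\Big)
  \quad\text{and}\quad
  J=\Exp\Big(\sum_{j=0}^k p_{(\sC,j),1}\Big) \;.
\]
\end{enumerate}
\end{notation}

\begin{theorem}\label{T:Equations}
These series satisfy
\begin{align}
  \Fr&=O_{\sA\sB}\,O_{\sA\sD}\,Q_{\sB\sD}\big(I\cdot\Exp(t\,\Cri)\big) \;,\label{E:One}\\
  \Fr&=\pi\,O_{\sA\sB'}\,O_{\sA\sD'}\,R_{\sB\sA'}\,R_{\sB\sD'}\big(\Neg'\cdot\Pos\big) \;,\label{E:Two}\\
  \All&=\rho\,O_{\sA\sA}\,O_{\sA\sC}\,R_{\sB\sB}\,R_{\sB\sC}\big(\Fac\cdot\Pos\big) \;,\label{E:Three}\\
  \All\big|_{t=1}&=O_{\sC\sC}\,J \;.\label{E:Four}
\end{align}
\end{theorem}
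\begin{proof}
We use Lemmas~\ref{L:CycleIndex} and~\ref{L:Operators} throughout.
A frame is built by choosing the demands on $A\cup B$, choosing the critical pairs $(K,f_B)$, and adding arbitrary edges between different parts.
Each edge between $B$ and $D$ raises the demand at its end in $D$, which turns $f_B$ into $f$.
By Lemma~\ref{L:Frames}\,(i), the resulting exponent of $t$ is the excess.
This proves \eqref{E:One}.
Equation \eqref{E:Two} restates Proposition~\ref{P:Gluing}.

For \eqref{E:Three}, take the canonical partition of $(G,f)$.
Delete the edges inside $A$ and those between $A$ and $C$.
Delete also the edges inside $B$ and those between $B$ and $C$, and for each of these lower the demands of both ends by $1$.
This changes neither the items nor $b$, and it preserves $f_B$ on $D$.
By (C1)--(C4), what is left is the disjoint union of the pair $(G[C],f_B)$, which has a factor, and a positive frame.
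The demands are non-negative on $C$ because of the factor, and on $B$ by Lemma~\ref{L:Frames}\,(iii).
Conversely, adding edges of these four kinds to such a disjoint union, and raising the demands accordingly, produces a pair together with a canonical partition.
By Theorem~\ref{T:Structure}, each pair is produced exactly once, and its deficiency is the excess of the frame.

Equation \eqref{E:Four} builds an arbitrary graph from an edgeless one.
\end{proof}

It remains to solve these equations.
We write $Z_n$ for the part of degree $n$ of a series $Z$.

\begin{proposition}\label{P:Solve}
For $n\ge1$, the parts of degree $n$ of $\All$, $\Fac$, $\Cri$, $\Neg$ and $\Pos$ can be computed from their parts of lower degree by evaluating each right-hand side in Theorem~\ref{T:Equations} once.
\end{proposition}
\begin{proof}
In degree $0$ we have $\Cri_0=0$, and the other four series equal $1$.
An operator from Notation~\ref{N:Operators} fixes every monomial in which one of its two sorts is absent.
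Put $P_n=\Pos_n-t\,\Cri_n$.

In degree $n$, equation \eqref{E:One} reads $\Fr_n=t\,\Cri_n+X_n$, and \eqref{E:Two} reads $\Fr_n=\Neg_n+\Pos_n+Y_n$.
Here $X_n$ and $Y_n$ are obtained by evaluating the right-hand sides with the unknown parts of degree $n$ replaced by $0$.
Thus
\[
  \Neg_n+P_n=X_n-Y_n \;.
\]
By Lemma~\ref{L:Frames}\,(ii), all exponents of $t$ in $\Neg_n$ are at most $0$, and all exponents of $t$ in $P_n$ are at least $1$.
So this equation determines both $\Neg_n$ and $P_n$.

In degree $n$, equation \eqref{E:Three} reads
\[
  \All_n=\Fac_n+t\,\rho\,\Cri_n+V_n \;,
\]
where $V_n$ is obtained by evaluating the right-hand side with $\Fac_n$ replaced by $0$ and $\Pos_n$ replaced by $P_n$.
Neither $\Fac$ nor $\Cri$ involves $t$, so \eqref{E:Four} gives
\[
  \Fac_n+\rho\,\Cri_n=O_{\sC\sC}J_n-V_n\big|_{t=1} \;.
\]
Define the total demand of a monomial by letting each factor $p_{(\sC,j),i}$ contribute $ij$.
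The total demand is even for every monomial of $\Fac_n$ and odd for every monomial of $\rho\,\Cri_n$.
This determines $\Fac_n$ and $\Cri_n$, and then also $\Pos_n$ and $\All_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Apply Proposition~\ref{P:Solve} in the degrees $1,\ldots,n$.
Lemma~\ref{L:CycleIndex}\,(i), with $\gamma=(\sC,k)$, then extracts $L_{n,k}$ and $U_{n,k}$ from $\All_n$.

There are $c=7(k+1)$ colours.
The computation consists of polynomially many sums, products, substitutions and applications of the operators to series truncated above degree $n$.
The exponents of $y$ and $t$ are $O(n^2)$ in absolute value, and the rational numbers that occur have polynomially many digits.
By Proposition~\ref{P:Cost}, the total time is polynomial in $M(4c,n)$.
By \eqref{E:Monomials}, it is $e^{O(\sqrt{kn})}$.

None of the operations shortens a cycle.
For $L_{n,k}$ we may therefore set $p_{\gamma,i}=0$ for all $i\ge2$ throughout.
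The time is then polynomial in
\[
  M_1(4c,n)\;\le\;M_1(k+1,n)^{28}\;=\;\binom{n+k+1}{k+1}^{28}\;\le\;\binom{n+k}{k}^{56} \;.\qedhere
\]
\end{proof}

For labelled graphs and $k=1$, the recursion can be written down explicitly.

\begin{corollary}\label{C:Matchings}
Let $q=1+y$.
Let $m_n$ and $c_n$ be the sums of $y^{|E|}$ over the graphs on $\{1,\ldots,n\}$ that have a perfect matching and that are factor-critical, respectively.
Define $h_d$ by
\[
  \sum_{d\ge0}h_d\frac{x^d}{d!}=\exp\Big(t\sum_{i\ge1}c_i\frac{x^i}{i!}\Big) \;.
\]
Put $S^-_{0,0}=S^+_{0,0}=1$, and for $(a,d)\ne(0,0)$ define $S^-_{a,d}\in\ZZ[y,t^{-1}]$ and $S^+_{a,d}\in t\,\ZZ[y,t]$ by
\begin{equation}\label{E:Split}
  t^{-a}q^{ad}\,h_d=\sum_{i=0}^a\sum_{j=0}^d\binom ai\binom dj\,q^{(a-i)j}\,S^-_{i,j}\,S^+_{a-i,\,d-j} \;.
\end{equation}
Then
\begin{equation}\label{E:Assemble}
  L_{n,1}(y,t)=\sum_{a+r+d=n}\frac{n!}{a!\,r!\,d!}\;q^{\binom a2+ar}\,m_r\,S^+_{a,d} \;.
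\end{equation}
Together with $L_{n,1}(y,1)=q^{\binom n2}$, and with $m_n=0$ for odd $n$ and $c_n=0$ for even $n$, these equations determine all quantities in them.
\end{corollary}
\begin{proof}
Let $k=1$.
A frame has no edge between $B$ and $D$, because $f_B\ge1$ on $D$.
In a positive frame the demands on $B$ already equal $1$, so the operators $R$ in \eqref{E:Two} and \eqref{E:Three} add no edges.
Hence no demand ever changes, and we may restrict all series to the constant demand $1$.

A vertex of $B$ now behaves like a component of $H[D]$: it contributes a factor $t$, and it may be joined to any vertices of $A$.
By Example~\ref{X:Critical}, $H[B\cup D]$ is an arbitrary disjoint union of factor-critical graphs, whose isolated vertices form $B$.
Let $S^-_{a,d}$ and $S^+_{a,d}$ be the total weights of the negative and of the positive frames with given sets $A$ and $B\cup D$ of sizes $a$ and $d$.
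Then \eqref{E:One} and \eqref{E:Two} become \eqref{E:Split}, and \eqref{E:Three} becomes \eqref{E:Assemble}.
The last assertion follows as in Proposition~\ref{P:Solve}.
\end{proof}


\section{First values and consequences}\label{S:Values}

For a numerical value of $y$, Corollary~\ref{C:Matchings} reaches order $n$ after $O(n^4)$ multiplications of Laurent polynomials with $O(n)$ terms.
This is $O(n^6)$ arithmetic operations.
The first steps can be done by hand.

\begin{example}\label{X:Six}
Let $y=1$.
One has $S^+_{0,d}=h_d$.
The other non-zero values with $a+d\le6$ given by \eqref{E:Split} are
\begin{align*}
  S^+_{1,2}&=t, & S^+_{1,3}&=4t^2, & S^+_{1,4}&=28t+11t^3,\\
  S^+_{1,5}&=220t^2+26t^4, & S^+_{2,3}&=13t, & S^+_{2,4}&=115t^2.
\end{align*}
They are computed alternately with \eqref{E:Assemble} at $t=1$, which gives in turn
\[
  c_1=1,\quad m_2=1,\quad c_3=1,\quad m_4=37,\quad c_5=233,\quad m_6=24823 \;.
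\]
For instance, $h_6=1408t^2+20t^4+t^6$, and the equation for $n=6$ is
\[
  2^{15}=m_6+15\cdot37+15\cdot5+60\cdot4\cdot4+1429+6\cdot246+15\cdot2\cdot115 \;.
\]
Table~\ref{Tab:Values} lists the resulting distributions.
\end{example}

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|rrrrrr}
$n$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$\nu_1=0$\rule[11pt]{0pt}{0pt} & 1 & 1 & 1 & 1 & 1 & 1\\
$\nu_1=1$ & & 1 & 7 & 26 & 75 & 191\\
$\nu_1=2$ & & & & 37 & 948 & 7753\\
$\nu_1=3$ & & & & & & 24823
\end{tabular}
\end{center}
\caption{Labelled graphs on $n$ vertices by matching number.}\label{Tab:Values}
\end{table}

The \emph{line covering number} of a graph without isolated vertices is the least number of edges that cover all vertices.
By Gallai's identity it equals $n-\nu_1(G)$; see~\cite[Chapter~1]{LP}.
An isolated vertex adds $1$ to $\delta(G,1)$, so the labelled and the unlabelled graphs without isolated vertices are enumerated by
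\[
  \sum_{i=0}^n\binom ni(-t)^i\,L_{n-i,1}
  \qquad\text{and}\qquad
  U_{n,1}-t\,U_{n-1,1} \;,
\]
where $L_{0,1}=U_{0,1}=1$.
Thus Theorem~\ref{T:Main} also counts graphs by their line covering number.
The point independence and point covering numbers, which belong to the same problem of Harary and Palmer, are not treated here.

Since the number of edges is recorded, $L_{n,k}$ gives the exact distribution of $\nu_k$ in the random graphs $G(n,m)$ and $G(n,p)$.
In particular, for $p<1$ the probability that $G(n,p)$ has a $k$-factor is
\[
  (1-p)^{\binom n2}\,L_{n,k}\Big(\frac p{1-p},\,0\Big) \;,
\]
and for fixed $k$ and rational $p$ it can be computed in polynomial time.


\end{document}
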